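# Cutting blocking sets from 2k − 5 lines or subgeometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoli, Cossidente, Marino and Pavese constructed cutting blocking sets from three subgeometries of PG(3,q³) and from seven lines of PG(5,q). We extend both constructions to higher dimensions. If h+1 divides k ≥ 5 and q is large, then 2k−5 subgeometries PG(h,q) suffice in PG(k−1,q^h). For lines we also give an explicit construction when 6 divides k, and we remove the restriction on q when k is large. Over large fields this improves the best known upper bound on the length of a shortest minimal code in every dimension k ≥ 7.

## 1. Introduction

A point set in PG(k−1,q) is a *cutting* (or *strong*) *blocking set* if its intersection with each hyperplane spans that hyperplane. Let m(k,q) be the least size of such a set. It equals the least length of a minimal q-ary linear code of dimension k [2, 13], and m(k,q) ≥ (k−1)(q+1) by [4].

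### Previous results

The main theorem of [5] gives minimal cutting blocking sets consisting of

1. three disjoint subgeometries PG(3,q) in PG(3,q³);
2. seven lines of a Desarguesian spread of PG(5,q).

Adriaensen, Sziklai and Weiner [1] reproved the first part for odd q > 9 and raised the problem of extending it to PG(k−1,q^{k−1}). To my knowledge, the best other upper bounds for large q and k ≥ 5 are:

- m(k,q) ≤ (2k−3)(q+1) for q > 2k−3 (Fancsali and Sziklai [9]);
- m(k,q) ≤ (2k−4)(q+1) for even k and q > 2k/ln 2 (Lia and Van de Voorde [12]);
- m(5,q) ≤ 6q+5 (Denaux [8]).

There are also probabilistic bounds, due to Héger and Nagy [11] (for q > 2) and to [3, 6], respectively:

$$m(k,q)\le\left\lceil\frac{2(k-1)}{1+\frac1{(q+1)^2\ln q}}\right\rceil(q+1),\qquad m(k,q)\le\left\lceil\frac{2k}{\log_q\frac{q^4}{q^3-q+1}}\right\rceil(q+1).$$

Both exceed (2k−3)(q+1) when q² ln q > 2k.

### New results

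**Theorem A.** Let h ≥ 1, let k ≥ 5 be a multiple of h+1, and let q ≥ k·16^{hk} be a prime power. Then PG(k−1,q^h) has a minimal cutting blocking set that is a union of at most 2k−5 disjoint subgeometries PG(h,q). In particular,

$$m(k,q^h)\le(2k-5)\,\frac{q^{h+1}-1}{q-1}.$$

The two parts of the theorem of [5] are exactly this formula for (h,k) = (3,4) and (1,6). For h = 1 the subgeometries are lines, and we can treat much smaller fields.

**Theorem B.** Let k = 6(t+1) with t ≥ 0, and let q ≥ 4t+3. There is an explicit set of at most 2k−5 lines of a Desarguesian spread of PG(k−1,q) whose union is a cutting blocking set.

**Theorem C.** There is an absolute constant k₀ such that, for every even k ≥ k₀ and every prime power q, the space PG(k−1,q) has a cutting blocking set that is a union of at most 2k−5 lines of a Desarguesian spread.

**Corollary D.** For all but finitely many pairs (k,q) with k ≥ 6,

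$$m(k,q)\le\begin{cases}(2k-5)(q+1)&\text{if }k\text{ is even},\\(2k-4)(q+1)&\text{if }k\text{ is odd}.\end{cases}$$

The following table gives some instances for large q.

| | previous bound | new bound |
|---|---|---|
| m(5,q⁴) | 6q⁴+5 | 5(q⁴+q³+q²+q+1) |
| m(7,q) | 11(q+1) | 10(q+1) |
| m(8,q) | 12(q+1) | 11(q+1) |
| m(9,q²) | 15(q²+1) | 13(q²+q+1) |
| m(12,q) | 20(q+1) | 19(q+1), explicit for all q ≥ 7 |

We do not improve the coefficient 2 of k, and for fixed q and k → ∞ the probabilistic bounds remain better. The hope in [1] that k−1 subgeometries suffice also remains open.

## 2. Preliminaries

Put Q = q^h, F = 𝔽_q, K = 𝔽_Q, L = 𝔽_{q^{h+1}} and k = (h+1)d. Let V = K ⊗_F L^d, a K-space of dimension k. For nonzero v ∈ V define

$$B(v)=\{\langle tv\rangle_K: t\in L^*\}.$$

Since gcd(h,h+1) = 1, the algebra K ⊗_F L is a field, and an F-basis of L is a K-basis of it. Hence B(v) is a subgeometry PG(h,q), with θ = (q^{h+1}−1)/(q−1) points.

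The sets B(v) are the *orbits* of L\*, so they partition PG(k−1,Q). Both constructions of [5] use such orbits. Each orbit meets every hyperplane, because every F-linear map L → K has a nonzero kernel.

Call a family of orbits *avoiding* if no subspace of codimension 2 meets all of them. Part (a) below is the criterion of Fancsali and Sziklai [9].

**Lemma 1.** (a) The union B of an avoiding family is a cutting blocking set.

(b) If the family has n < q members and no proper subfamily is avoiding, then B is minimal.

*Proof.* (a) If Π is a hyperplane and Π∩B lies in a subspace W of codimension 2, then W meets every member of the family.

(b) Fix a member B₁ and choose W of codimension 2 meeting all the others. Then W∩B₁ = ∅.

For each other member B(v), the image of Lv in V/W has F-dimension at most h. So the points of B(v) outside W lie in at most (Q−1)/(q−1) of the Q+1 hyperplanes through W. Each of the Q+1 hyperplanes meets B₁, so at most θ−(Q+1) < (Q−1)/(q−1) of them meet B₁ more than once.

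As n < q, some hyperplane Π through W therefore satisfies Π∩B ⊆ W∪{P} with P ∈ B₁. Thus P cannot be removed. Since L\* preserves B and is transitive on B₁, no point of B₁ can be removed. ∎

**The case h = 1.** Here L = 𝔽_{q²}, V = L^d, and the orbits form a Desarguesian line spread. Write ā = a^q and Tr = Tr_{L/F}, and fix ε ∈ L\* with ε^q = −ε. Every F-subspace of codimension 2 has the form

$$W(x,y)=\{v:\operatorname{Tr}x(v)=\operatorname{Tr}y(v)=0\},$$

where x and y are F-independent L-linear forms on V. Define the F-valued Hermitian form $H_{x,y}=(x\bar y-y\bar x)/\varepsilon$. The trace form is nondegenerate, so

$$B(v)\text{ meets }W(x,y)\iff x(v),y(v)\text{ are }F\text{-dependent}\iff H_{x,y}(v)=0.\tag{1}$$

## 3. Proof of Theorem A

Put n = 2k−5. We describe the unsuccessful n-tuples as the image of a map between two sets of almost equal size, and show that this map is too far from injective to be surjective. This principle is familiar from value sets over finite fields (compare [10]). The use of the symmetry L\* in the count appears, for h = 1, in [12].

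### 3.1. The incidence set

Let I be the set of tuples (W, t₁,…,t_{n−1}, v₁,…,v_n) in which W is a K-subspace of codimension 2, t_i ∈ L\*/F\*, v_i ∈ V, and

$$t_iv_i\in W\quad(1\le i\le n),\qquad\text{where }t_n=1.\tag{2}$$

Let π: I → Vⁿ be the projection.

Suppose some W of codimension 2 meets B(v_i) for every nonzero v_i. Choose t₁,…,t_n ∈ L\* with t_iv_i ∈ W. Replacing W by t_n^{-1}W and t_i by t_i/t_n shows that (v_i) ∈ π(I). So a tuple outside π(I) gives an avoiding family, and Lemma 1 applies to an inclusion-minimal avoiding subfamily. **It therefore suffices to prove that π is not surjective.**

Since 2k−4 = n+1 and q ≥ 2(n+1),

$$|I|=\begin{bmatrix}k\\2\end{bmatrix}_Q\theta^{\,n-1}Q^{n(k-2)}\le Q^{nk}\Bigl(1-\frac1q\Bigr)^{-(n+1)}\le Q^{nk}\Bigl(1+\frac{2(n+1)}q\Bigr).\tag{3}$$

Fix an F-basis of L^d, which is also a K-basis of V, and an F-complement L₀ of F in L. Consider the chart

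$$W=\ker(I_2\mid X),\quad X\in K^{2\times(k-2)},\qquad t_i\in1+L_0 .$$

The parameter u = (X,t₁,…,t_{n−1}) has 2h(k−2)+h(n−1) = 2hn coordinates over F. Condition (2) becomes a system Ψ(u,v) = 0 of 2hn polynomial equations over F, of degree at most 2 in u and linear in v.

Put Δ(u,v) = det(∂Ψ/∂u), and call a solution u *simple* if Δ(u,v) ≠ 0. Simple solutions are isolated. By Bézout's inequality, each v has at most β = 2^{2hn} of them.

For two parameters u and u′, the equations Ψ(u,v) = Ψ(u′,v) = 0 impose 4h linear conditions on each v_i. Let R_i(u,u′) be their 4h × hk matrix. Over an algebraic closure Ω of F, define

$$\mathcal J=\{(u,u',v):\ \Psi(u,v)=\Psi(u',v)=0,\ \operatorname{rank}R_i(u,u')=4h\text{ for all }i\}.$$

### 3.2. Two simple solutions

**Lemma 2.** There is a point of 𝒥 at which both u and u′ are simple.

*Proof.* The variety 𝒥 is a vector bundle over an open subset of an affine space, so it is irreducible if nonempty. It is also symmetric in u and u′. Hence it suffices to find a point at which u is simple.

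We first describe the problem over Ω. We have K⊗Ω ≅ Ω^h and L⊗Ω ≅ Ω^{h+1}. Thus V⊗_FΩ is a sum of h copies of the k-dimensional space Z = L^d⊗Ω. The space Z has d coordinates of each *weight* a ∈ {0,…,h}, and (s₀,…,s_h) ∈ L⊗Ω multiplies the coordinates of weight a by s_a. Let T = (Ω\*)^{h+1}/Ω\*, and normalise its elements by s₀ = 1.

Now W becomes an h-tuple (W_j) of codimension-2 subspaces of Z, and v_i becomes an h-tuple (v_{ij}) of vectors of Z. Condition (2) reads t_iv_{ij} ∈ W_j.

A solution with all t_i = 1 is simple exactly when the linearised system

$$\psi_j(v_{ij})=\xi_iv_{ij}\bmod W_j\qquad(1\le i\le n,\ 1\le j\le h)\tag{4}$$

has only the zero solution. The unknowns are ψ_j ∈ Hom(W_j,Z/W_j) and ξ_i = (0,ξ_i¹,…,ξ_i^h), with ξ_n = 0.

We shall find W_j, W′_j, s_i ∈ T and v_{ij} such that (4) has only the zero solution and

$$v_{ij}\in W_j\cap s_i^{-1}W'_j,\qquad W_j+s_i^{-1}W_j'=Z.\tag{5}$$

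This suffices. We may assume s_n = 1 by translating the W′_j. The example need not lie in our charts, but the analogue of 𝒥 with subspaces in the whole Grassmannian and t_i, t′_i ∈ T is again an irreducible vector bundle. Simplicity is an open condition on it, so it then also holds at some point inside the charts.

**Case h = 1.** Here d ≥ 3, and we omit the index j. Let x₁,…,x_d be the coordinates of weight 0 and y₁,…,y_d those of weight 1. Take

$$W=\{y_1=x_1,\ y_2=x_2\},\qquad W'=\{x_3=y_1,\ x_2=y_3\}.$$

For (1,s) ∈ T, the intersection in (5) is defined inside W by the independent equations x₃ = sx₁ and x₂ = sy₃. The union Y of these intersections is dense in the irreducible quadric x₃y₃ = x₁x₂ of W.

The quadratic forms x₂α − x₁α′, with α and α′ linear forms on W, make up a space 𝒢 of dimension 2(k−2)−1 = n. It does not contain x₃y₃ − x₁x₂, so no nonzero member of 𝒢 vanishes on Y. Choose v₁,…,v_n ∈ Y such that evaluation 𝒢 → Ωⁿ is bijective. In particular (x₁(v_i),x₂(v_i)) ≠ 0 for all i.

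In the coordinates (y₁−x₁, y₂−x₂) on Z/W, system (4) reads

$$\psi^1(v_i)=\xi_i^1x_1(v_i),\qquad\psi^2(v_i)=\xi_i^1x_2(v_i).$$

Thus x₂ψ¹ − x₁ψ² vanishes at every v_i, and so it is zero. Hence (ψ¹,ψ²) = c(x₁,x₂) for a constant c, and ξ_i¹ = c for all i. Since ξ_n = 0, we get c = 0.

**Case h ≥ 2.** Fix coordinates x₀,…,x_h with x_a of weight a. Let j⁺ be the cyclic successor of j in {1,…,h}. Put

$$W_j=\{x_0=x_j=x_{j^+}\},\qquad A_j=W_j\cap\{x_0=1\},\qquad A_j^0=W_j\cap\{x_0=0\}.$$

Given subspaces W′_j, let T° be the open set of s ∈ T with A_j⁰ + s^{-1}W′_j = Z for all j. Let

$$Y=\{(s,w_1,\dots,w_h):\ s\in T^\circ,\ w_j\in A_j\cap s^{-1}W'_j\}.$$

This is an affine bundle over T°, so it is smooth and irreducible when T° is nonempty.

*Claim.* The W′_j can be chosen so that, for each j, the image of Y in A_j × A_{j⁺} lies in no affine hyperplane.

If d ≥ 2, take further coordinates y₀, y₁, y₂ of weights 0, 1, 2, and put W′_j = {y₀ = y₁ = y₂}. Then T° = T. Suppose an affine relation α(w_j) = α′(w_{j⁺}) holds on Y. For fixed s the two arguments vary independently, so the linear part of α vanishes on A_j⁰ ∩ s^{-1}W′_j. As s varies, these subspaces span A_j⁰. So α is constant, and likewise α′.

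If d = 1, then h ≥ 4. The vector e = (1,…,1) lies in every A_j. Choose the W′_j to be general codimension-2 subspaces containing e. Since e ∉ A_j⁰, dim A_j⁰ ≥ 2 and dim Z/⟨e⟩ ≥ 4, we have

$$A_j^0+W_j'=Z,\qquad W_j'+W_{j^+}'=Z.$$

The tangent space of Y at (1,e,…,e) consists of the tuples (ξ,ẇ₁,…,ẇ_h) with ẇ_l ∈ A_l⁰ and ẇ_l + ξe ∈ W′_l for all l. Here ξe is arbitrary modulo e. Given any ẇ_j and ẇ_{j⁺}, the second equality provides a suitable ξ, and the first provides the remaining ẇ_l. So Y → A_j × A_{j⁺} has surjective differential at this point and is dominant. This proves the claim.

The affine space A_j × A_{j⁺} has dimension 2(k−3) = n−1. By the claim and the irreducibility of Yⁿ, there are n points (s_i,v_{i1},…,v_{ih}) of Y whose images in A_j × A_{j⁺} are affinely independent for every j. They satisfy (5).

In the coordinates (x_j−x₀, x_{j⁺}−x₀) on Z/W_j, system (4) reads ψ_j¹(v_{ij}) = ξ_i^j and ψ_j²(v_{ij}) = ξ_i^{j⁺}. Therefore

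$$\psi_j^2(v_{ij})=\xi_i^{j^+}=\psi^1_{j^+}(v_{ij^+})\qquad\text{for all }i.$$

By affine independence, ψ_j² is constant on A_j and ψ¹_{j⁺} is constant on A_{j⁺}. Taking i = n shows that both constants are zero. Since A_j spans W_j, all ψ_j vanish, and then all ξ_i vanish. ∎

### 3.3. Counting

For each i choose a maximal minor δ_i(u,u′) of R_i that is nonzero at the point given by Lemma 2. It has degree at most 8h. Where δ_i ≠ 0, Cramer's rule parametrises ker R_i bijectively as v_i = P_i(u,u′)w_i. Here w_i has h(k−4) coordinates, and the entries of P_i are polynomials over F of degree at most 8h.

After this substitution,

$$\Delta(u,v)\,\Delta(u',v)\prod_i\delta_i(u,u')$$

is a nonzero polynomial over F in 4hn + nh(k−4) = hnk variables. Its degree is at most 4hn(8h+2) + 8hn ≤ 48h²n ≤ q/2. By the Schwartz–Zippel lemma it is nonzero at no fewer than Q^{nk}/2 points over F.

These points give distinct triples (u,u′,v) in which u and u′ are simple solutions for v. The rank condition forces u ≠ u′.

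Let r(v) ≤ β be the number of simple solutions over F for v. We have shown that Σ_v r(v)(r(v)−1) ≥ Q^{nk}/2. Hence

$$|I|-|\pi(I)|\ \ge\ \sum_v\max(r(v)-1,0)\ \ge\ \frac{Q^{nk}}{2\beta}.$$

Our hypothesis gives q > 4(n+1)β, so (3) yields |π(I)| < Q^{nk} = |Vⁿ|. This proves Theorem A. ∎

## 4. Proof of Theorem B

In this section and the next, h = 1 and L = 𝔽_{q²}. We start from a del Pezzo surface of degree 6 whose six lines are permuted cyclically by Frobenius. Such surfaces were used to construct evaluation codes in [7].

### 4.1. The construction

Indices are taken modulo 6. Over Ω let

$$S=\{([z_0:z_2:z_4],[z_1:z_3:z_5])\in\mathbb P^2\times\mathbb P^2:\ z_0z_3=z_1z_4=z_2z_5\}.$$

This is the plane blown up in three noncollinear points. The lines C_i = {z_{i−1} = z_i = z_{i+1} = 0} form a hexagon C. It belongs to the anticanonical class 𝒪(1,1), and h⁰(𝒪(1,1)) = 7.

Let σ act on forms by raising coefficients to the q-th power and sending z_i to z_{i+1}. It induces a permutation of the curves on S that preserves intersection numbers and sends C_i to C_{i+1}.

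Fix a generator a of 𝔽_{q⁶}\* and put a_i = a^{q^i}. Let p_i ∈ C_i be the point with z_{i+4} = a_iz_{i+2}. Then σ sends p_i to p_{i+1}.

Let Y be the blow-up of S at p₀,…,p₅, with exceptional curves E_i. Let D_i be the strict transform of C_i, put D = ΣD_i, and let Θ and Θ′ be the pullbacks of 𝒪(1,0) and 𝒪(0,1). Then D is anticanonical, and

$$D\cdot D_i=0,\qquad D\cdot E_i=1,\qquad\Theta^2=1,\qquad\Theta\cdot D=3.$$

In particular D is nef and D² = 0. Put

$$M=\Theta+tD,\qquad M'=\Theta'+tD.$$

The sections of M are the forms of bidegree (t+1,t) on S with multiplicity at least t at every p_i. The map σ exchanges H⁰(M) and H⁰(M′).

Since Θ is nef and (−D−M)·Θ < 0, Serre duality gives h²(M) = 0. By Riemann–Roch,

$$h^0(M)\ge1+\tfrac12M\cdot(M+D)=3t+3.$$

By Galois descent, H⁰(M) has a basis fixed by σ². Choose an L-space U of σ²-fixed sections with dim_L U = 3t+3. Let V = Hom_L(U,L), so that dim_F V = k.

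Let G = {ζ ∈ 𝔽_{q⁶}\* : ζ^{1+q³} ∈ F}. Each ζ ∈ G gives a point of S with coordinates z_i = ζ^{q^i}. Write f(ζ) for the value of a form f at these coordinates. Then (σf)(ζ) = f(ζ)^q, so evaluation at ζ is a vector v_ζ ∈ V. Our lines will be among the B(v_ζ).

### 4.2. Two lemmas

**Lemma 3.** There is a set G₀ ⊆ G with |G₀| ≤ 12t+7 such that no nonzero section of M+M′ vanishes on G₀.

*Proof.* For each j, the class Θ+Θ′+jD has degree 1 on every D_i. A section of its restriction to D is therefore determined by its values at the six nodes. Induction on j gives h⁰(M+M′) ≤ 7 + 6·2t.

It remains to show that evaluation on all of G is injective, since Gaussian elimination then selects G₀.

The sections of M+M′ are sections of 𝒪(r,r) on S, where r = 2t+1. Put χ₀ = z₁/z₃ and χ₁ = z₂/z₄. On the toric surface S, the space H⁰(𝒪(r,r)) has the monomial basis

$$(z_0z_3)^r\chi_0^{\,b}\chi_1^{\,c},\qquad|b|,\ |c|,\ |b+c|\le r.$$

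The group G is cyclic of order (q²−1)(q²−q+1). As ζ runs over G, the value χ₀(ζ) = ζ^{q−q³} runs over the cyclic group Γ of order q²−q+1, and χ₁(ζ) = χ₀(ζ)^q. By linear independence of characters, it suffices to show that the exponents b+cq are distinct modulo q²−q+1.

Let ω be a primitive complex sixth root of unity. The ring homomorphism ℤ[ω] → ℤ/(q²−q+1) with ω ↦ q has kernel (q−ω). Nonzero elements of this kernel have absolute value at least √(q²−q+1) > q−1 ≥ 2r. Our numbers b+cω have absolute value at most r, so their images are distinct. ∎

**Lemma 4.** If f, g ∈ U are F-independent, then f·σg − g·σf is a nonzero section of M+M′.

*Proof.* Otherwise the rational function φ = f/g is fixed by σ. It is nonconstant, because constants fixed by σ lie in F.

Let A and A′ be its divisors of zeros and poles on Y. They are nonzero, effective, σ-invariant and linearly equivalent, and they have no common component. Thus A² = A·A′ ≥ 0. Also A ≤ div f, so the class M−A is effective.

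Since D is nef, 0 ≤ A·D ≤ M·D = 3. By σ-invariance, A·D = 6A·D_i for each i. Hence A·D_i = 0 for all i.

By the Hodge index theorem, the intersection form on D^⊥ is negative semidefinite with radical spanned by D. So A is numerically equivalent to jD for some j > 0, and j = A·E₀ is an integer. Moreover 3j = A·Θ ≤ M·Θ = 3t+1, so j ≤ t. As Y is rational, A is linearly equivalent to jD.

A σ-invariant divisor that contains one D_i contains all of them. So one of A and A′ contains no D_i, and is therefore disjoint from D. It follows that 𝒪_Y(jD) is trivial on D.

Identifying D with C, we obtain a section of 𝒪_C(j,j) with divisor jΣp_i. Put w_i = z_iz_{i+1}. On C_i this section equals

$$c_i\,(w_{i+3}-a_iw_{i+2})^j\qquad\text{for some }c_i\ne0.$$

At the node C_i∩C_{i+1} only w_{i+3} is nonzero, so c_i = c_{i+1}(−a_{i+1})^j. Multiplying these six equations gives (a₀⋯a₅)^j = 1. But a₀⋯a₅ is the norm of a, which has order q−1, while 1 ≤ j ≤ t < q−1. This is a contradiction. ∎

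Now let f, g ∈ U be F-independent, and view them as linear forms on V. By Lemmas 3 and 4, some ζ ∈ G₀ satisfies

$$\varepsilon H_{f,g}(v_\zeta)=f(\zeta)g(\zeta)^q-g(\zeta)f(\zeta)^q\ne0.$$

By (1), the lines B(v_ζ) with ζ ∈ G₀ and v_ζ ≠ 0 form an avoiding family. There are at most 12t+7 = 2k−5 of them, so Lemma 1 proves Theorem B. ∎

Both U and G₀ are obtained from the element a by linear algebra over 𝔽_{q⁶}.

## 5. Proofs of Theorem C and Corollary D

Call a subspace W of codimension 2 *bad* for a point set B if Π∩B ⊆ W for some hyperplane Π ⊃ W. If a line ℓ misses every bad subspace of B, then B∪ℓ is a cutting blocking set, because ℓ meets every hyperplane. Theorem C therefore follows from the next statement, with k = 2d.

**Proposition 5.** For all sufficiently large d and every q, there are a union B of at most N = 4d−6 spread lines in V = L^d and a spread line ℓ that misses every bad subspace of B.

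Let ℋ be the set of forms H_{x,y} with x and y independent over L, taken up to F\*-multiples. The *support* of H_{x,y} is ⟨x,y⟩_L, the annihilator of its radical. For a uniformly random v ∈ V,

$$p:=\Pr[H_{x,y}(v)=0]=\frac{q^3+q^2-q}{q^4},\qquad p_0:=\Pr[y(v)\in Fx(v)]=\frac{q^3-q+1}{q^4}.$$

Call forms *independent* if the sum of their supports is direct. Their vanishing events are then mutually independent.

**Lemma 6.** Let q ≥ 500 and j ≤ 100q. Let H₁,…,H_j ∈ ℋ be independent, and let H ∈ ℋ differ from all of them. Then

$$\Pr[H(v)=0\mid H_1(v)=\dots=H_j(v)=0]\le8/q.$$

*Proof.* Write V = V₀⊕V₁⊕…⊕V_j, where V_i = L² for i ≥ 1 and H_i is the form $(a\bar b-b\bar a)/\varepsilon$ in the coordinates (a,b) of V_i. The common zero set is V₀×Z₁×…×Z_j, where

$$Z_i=\{(z\alpha,z\alpha'):z\in L,\ \alpha,\alpha'\in F\}.$$

Suppose H vanishes on this set. Each factor is closed under L-scalars and spans its summand. By polarisation, the summands are mutually orthogonal for H. Also H is zero on V₀, and on V_i it vanishes on F², which makes it a multiple of H_i there. So H = Σc_iH_i. Since H has rank 2, exactly one c_i is nonzero, contrary to the hypothesis.

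Substituting the parametrisation of the Z_i thus turns H into a nonzero polynomial over F of degree at most 4. For uniform parameters it vanishes with probability at most 4/q. Each point of Z_i has at least q−1 preimages among the q⁴ parameter values. So passing to the uniform distribution on the common zero set increases probabilities by a factor of at most

$$\Bigl(\frac{q^4}{(q-1)(q^3+q^2-q)}\Bigr)^j\le\Bigl(1+\frac3{q^2}\Bigr)^{100q}\le2.\qquad∎$$

*Proof of Proposition 5.* Choose v₁,…,v_N ∈ V independently and uniformly, and let B be the union of the B(v_i) with v_i ≠ 0. Below, o(1) refers to d → ∞, uniformly in q.

**Step 1: few bad forms.** This is a first-moment estimate as in [3, 11]. Suppose W = W(x,y) is bad, with Π = {Tr x = 0}. For each i, the F-linear form c ↦ Tr(cy(v_i)) vanishes on the kernel of c ↦ Tr(cx(v_i)). Hence y(v_i) ∈ Fx(v_i).

If y ∈ Lx, this forces x(v_i) = 0 for all i. The probability that such an x ≠ 0 exists is at most q^{2d−2N} = o(1), and we discard this event.

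Otherwise, call H_{x,y} ∈ ℋ a *bad form*. It vanishes at every v_i. The q+1 subspaces cW with c ∈ L\*/F\* are distinct, give the same element of ℋ, and are all bad if one is. Moreover,

$$|\mathcal H|\le\frac1{q+1}\begin{bmatrix}2d\\2\end{bmatrix}_q\le2q^{N+1}.$$

A given such W is bad with probability at most min(p^N, (q+1)p₀^N). So the number b of bad forms satisfies

$$\mathbb E\,b\le2q\min\bigl(e^{N/q},\ (q+1)(qp_0)^N\bigr).$$

Put c₁ = (8e^{100})⁴. Since qp₀ < 1, this expectation tends to zero for each of the finitely many q ≤ 2c₁. For those q we can arrange that there is no bad subspace, and any ℓ works.

Assume from now on that q > 2c₁. By Markov's inequality and p ≤ 2/q, with probability at least 1/2 we have

$$pb\le\Lambda:=8\min(e^{N/q},\,q+1).\tag{6}$$

Let J be the least odd integer with J ≥ 10Λ. Then J ≤ 100q. Separating the cases q ≥ 2N/ln N and q < 2N/ln N gives J = O(d/log d), uniformly in q. So we may assume that 6J+10 ≤ d.

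**Step 2: independence.** We show that, with probability 1−o(1), every set of at most J forms of ℋ that vanish at all the v_i is independent.

If this fails, then for some j < J there are independent forms H₁,…,H_j and a further form H, all vanishing at every v_i, such that the support of H meets the sum of the other supports nontrivially.

Given H₁,…,H_j, there are at most q^{4j}·q^{2d}·q⁴ choices for H: choose a vector in that sum, a second vector of the support, and a Hermitian 2×2 matrix. By Lemma 6 and |ℋ|p^N ≤ 2qe^{N/q}, the probability of failure is at most

$$\sum_{j<J}(2qe^{N/q})^j\,q^{4j+2d+4}\Bigl(\frac8q\Bigr)^N\le J\,q^{6J+10-2d}(8e^{100})^N\le d\Bigl(\frac{c_1}q\Bigr)^d=o(1).$$

**Step 3: the last line.** Fix v₁,…,v_N outside the discarded event and satisfying both (6) and the conclusion of Step 2. Let v ∈ V be uniform. By the Bonferroni inequalities, the probability that no bad form vanishes at v is at least

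$$\sum_{j=0}^J(-1)^j\binom bjp^j\ \ge\ (1-p)^b-\binom b{J+1}p^{J+1}\ \ge\ e^{-2\Lambda}-(e/10)^{10\Lambda}\ >\ 0.$$

Choose such a v. It is nonzero if b > 0, and if b = 0 we take any nonzero v. By (1), the line ℓ = B(v) misses every bad subspace. ∎

*Proof of Corollary D.* Let k ≥ 6 be even. Proposition 5 covers all q when k ≥ k₀. For each smaller k, Section 3 gives an avoiding family of at most 2k−5 lines for all but finitely many q. This proves the even case.

In both situations we have a union B of at most 2k−6 lines and a line ℓ that misses every bad subspace of B. For an avoiding family, take ℓ to be any member and B the union of the others: a bad subspace of B meets all the others, so it misses ℓ.

Project B from a point P ∈ ℓ into PG(k−2,q). Suppose a hyperplane Π/P meets the image only inside a subspace W/P of codimension 2. Then W is a bad subspace of B containing P, which is impossible. So the image is a cutting blocking set. It has at most (2k−6)(q+1) = (2(k−1)−4)(q+1) points, which proves the odd case. ∎
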